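\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\up}[1]{\pr^{-1}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{def}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

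\title{A sharp Vietoris--Smale theorem for hyperdefinable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be definable in an o-minimal expansion of a field and let $X/E$ be a bounded hyperdefinable quotient with open classes. Achille and Berarducci proved that $\pi_n^{\df}(X)\cong\pi_n(X/E)$ if $X/E$ is triangulable and the classes are decreasing intersections of definably contractible open sets. We replace triangulability by metrizability, and we find, degree by degree, the condition on the classes which is necessary and sufficient for the comparison to hold over all open sets. For arbitrary quotients this condition gives the comparison with the \v{C}ech homotopy groups, but not always with the ordinary ones. If $X$ is definably compact, the metrizable quotients satisfying it in all degrees are exactly the cell-like images of the real polyhedron which triangulates $X$. If moreover $X$ and $X/E$ are manifolds, then $X/E$ is homeomorphic to that polyhedron. Compact domination is not assumed.
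\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is an o-minimal expansion of a real closed field, $\kappa$-saturated for a large regular cardinal $\kappa>2^{\aleph_0}$. We fix an embedding of ordered fields $\R\subseteq M$. Definability is with parameters. Intersections of fewer than $\kappa$ definable sets are called \textbf{type-definable}, and their complements \textbf{$\bigvee$-definable}. Let $E$ be a type-definable equivalence relation of bounded index on a definable set $X$. The quotient $X/E$ is compact Hausdorff in the \textbf{logic topology}, whose closed sets are those with type-definable preimage under the projection $\pr:X\to X/E$ \cite{Pi04}. The basic examples are the standard part map and the projection of a definably compact group $G$ onto the Lie group $G/G^{00}$ \cite{BOPP05}.

When the fibers of $\pr$ are topologically trivial, one expects $X/E$ to reflect the o-minimal topology of $X$. For cohomology this was studied in \cite{Be07,Be09}. For the fundamental group it was proved by Berarducci and Mamino \cite{BM11}, assuming that $X/E$ is second countable and locally simply connected. Achille and Berarducci \cite[Thm.~12.2]{AB18} treated all the homotopy groups. They assume that $X/E$ is \emph{triangulable} and that each fiber is the intersection of a decreasing sequence of definably contractible open sets, and they obtain natural isomorphisms
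\begin{equation}\label{eq:comp}
\pi_k^{\df}(\up O)\cong\pi_k(O)\qquad(O\subseteq X/E\text{ open}).
\end{equation}
They deduce that $\dim(X)=\dim(X/E)$ if, in addition, both spaces are manifolds, the contractible sets are balls, and \textbf{topological compact domination} holds, that is, definable sets with empty interior have images with empty interior \cite[Thm.~13.3]{AB18}.

These homotopy theorems require one to know in advance that the quotient is locally well behaved. Here we determine what follows from the fibers alone. Suppose that $\pr$ is continuous. Borrowing a term from geometric topology, we say that $\pr$ is $UV^n$ if every definable set $D$ containing a fiber contains a definable set $D'$, still containing the fiber, such that definable spheres of dimension $\le n$ in $D'$ are definably null-homotopic in $D$. We write $UV^\infty$ if this holds for all $n$, as it does under the hypothesis of \cite{AB18}. Our main theorem (Theorem~\ref{thm:B}) contains the following statement.
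\begin{quote}
\emph{Let $X\subseteq M^m$ be definable and let $X/E$ be metrizable. Then there are natural isomorphisms \eqref{eq:comp} for all $k\le n$ if and only if $\pr$ is $UV^n$.}
\end{quote}
Metrizability is automatic when $E$ is defined by countably many formulas. It cannot simply be omitted (Proposition~\ref{prop:lex}), but the theorem covers the general case as well. With \emph{no} hypothesis on $X/E$, the $UV^n$ condition gives
\[
\pi_k^{\df}(X)\cong\check\pi_k(X/E)\qquad(k\le n),
\]
where $\check\pi_k$ is the \v{C}ech homotopy group, and it gives \eqref{eq:comp} for $k\le n$ exactly when $X/E$ is locally $n$-connected.

We then describe the quotients themselves. Let $X$ be closed and bounded, and triangulated by a complex $K$. We show that every continuous metrizable quotient factors as
\[
X\xrightarrow{\ s\ }|K|_\R\xrightarrow{\ q\ }X/E,
\]
where $s$ is a uniform limit of standard part maps and $q$ is an ordinary continuous map. Moreover $\pr$ is $UV^\infty$ if and only if $q$ is cell-like. If this is the case and $X$ and $X/E$ are manifolds, it follows that
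\[
X/E\text{ is homeomorphic to }|K|_\R .
\]
Thus the equality of dimensions in \cite{AB18} becomes a homeomorphism, and the hypotheses on triangulability, balls and compact domination are all dropped. For $G/G^{00}$, conclusions of this kind were known from the structure theory of $G$; see \cite{BB12}.

If only $X$ is assumed to be a definably compact manifold, of dimension $d$, then every $UV^\infty$ quotient has dimension $d$ or $\infty$. The second value never occurs for $d\le3$. It occurs for every $d\ge5$, even with compact domination and with fibers that are intersections of balls. The same examples show that \eqref{eq:comp} need not come from a homotopy equivalence. For $d=4$ we prove only that the question is equivalent to the corresponding one for cell-like maps on PL $4$-manifolds.

Our classical models are the theorems of Smale \cite{Sm57} and Dugundji \cite{Du69} and the theory of $UV^n$ maps \cite{AP69,La77}, from which we take the method of extending maps over skeleta and passing to a limit. The use of Baro's normal triangulations \cite{Ba10} in place of the Lebesgue number lemma comes from \cite{AB18}. We depart from that paper by using Vietoris complexes instead of good covers, and by composing infinitely many normal triangulations. The proof of necessity adapts a Baire category argument of Pawlikowski \cite{Pa98}.

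Sections 2 and 3 recall what we need about the logic topology and about triangulations. Section 4 introduces the $UV^n$ condition, and Section 5 lists the results on cell-like maps that we quote.

Sections 6 to 9 contain the main results. Theorem A (\ref{thm:A}) constructs comparison maps for every continuous quotient. Theorem B (\ref{thm:B}) says when they are bijective. Theorem C (\ref{thm:C}) compares the dimensions. Theorem D (\ref{thm:D}) gives the factorization and the homeomorphism. The counterexamples are in Section 10.

\section{Logic topology}

Let $X$ be a definable space \cite[Ch.~10]{vdD98}, with no separation axiom assumed. When we write $X\subseteq M^m$, the topology is the induced one. A surjection $\pr:X\to Y$ onto a topological space is a \textbf{logical quotient} if its kernel $E$ is type-definable of bounded index and the induced bijection $X/E\to Y$ is a homeomorphism.

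\begin{fact}[{\cite[Sections 2 and 3]{AB18}}]\label{fact:logic}
Let $\pr:X\to Y$ be a logical quotient, let $D\subseteq X$ be definable and let $y\in Y$.
\begin{enumerate}
\item $\pr(D)$ is closed. If $\pr$ is continuous, then $\pr(\overline D)=\pr(D)$.
\item If $U\ni y$ is open, there is a definable set between $\up y$ and $\up U$.
\item If $\up y\subseteq D$, then $\up V\subseteq D$ for some open $V\ni y$.
\item If each fiber is a countable decreasing intersection of definable open sets, then $\pr$ is continuous.
\end{enumerate}
\end{fact}

\begin{rem}\label{rem:finite}
If a family $\cU$ of open sets covers $\pr(D)$, then by (2) and saturation $D$ is a finite union of definable sets, each mapped by $\pr$ into a member of $\cU$.
\end{rem}

\begin{lem}\label{lem:recognize}
Let $Y$ be a compact Hausdorff space of cardinality $\le2^{\aleph_0}$. A surjection $\pr:X\to Y$ under which closed sets have type-definable preimages is a logical quotient.
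\end{lem}

\begin{proof}
For each pair of distinct points of $Y$ choose disjoint open neighbourhoods $U,U'$. The complement of the kernel $E$ is the union of the sets $\up U\times\up{U'}$, so it is $\bigvee$-definable. The bijection $X/E\to Y$ is continuous, from a compact space to a Hausdorff space.
\end{proof}

All covers of open subsets of $Y$ are open covers. We write $\St(A,\cV)$ for the union of the members of $\cV$ which meet $A$. A cover $\cV$ is a \textbf{star refinement} of $\cU$ if each $\St(V,\cV)$, for $V\in\cV$, lies in a member of $\cU$. Every cover of a paracompact Hausdorff space has a star refinement.

\begin{rem}\label{rem:Fsigma}
Let $O$ be open in a compact Hausdorff space. The $\sigma$-compact open subsets of $O$ are paracompact and form a directed family. By Urysohn's lemma, each compact subset of $O$ lies in one of them.
\end{rem}

\section{Triangulation theorems}

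A \textbf{complex} is a finite closed simplicial complex whose vertices have real coordinates. In particular subdivisions have real vertices. Simplexes are closed unless we call them open. A complex $P$ has realizations $|P|_\R\subseteq|P|_M$, and a simplex $\sigma$ has realizations $\sigma_\R\subseteq\sigma_M$. The real ones carry the euclidean topology, and $\st:|P|_M\to|P|_\R$ is the standard part map. The \textbf{carrier} of a point is the smallest simplex containing it, and $P^{(k)}$ is the $k$-skeleton.

By the triangulation theorem \cite[Ch.~8]{vdD98}, a definable set $X\subseteq M^m$ is definably homeomorphic to a union of open simplexes of a complex, compatibly with finitely many given definable subsets. If $X$ is closed and bounded, it is definably homeomorphic to some $|K|_M$.

\begin{defn}
A \textbf{normal triangulation} of $P$ is a pair $(P',\phi)$, where $P'$ is a subdivision of $P$ and $\phi$ is a definable homeomorphism of $|P|_M$ with $\phi(\sigma_M)=\sigma_M$ for all $\sigma\in P$.
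\end{defn}

\begin{fact}[\cite{Ba10}]\label{fact:normal}
Given definable sets $D_1,\dots,D_r\subseteq|P|_M$, there is a normal triangulation $(P',\phi)$ of $P$ such that each $\phi^{-1}(D_i)$ is a union of open simplexes of $P'$.
\end{fact}

The subdivision in \cite{Ba10} has its vertices in $M$. One makes them real as in \cite[Prop.~4.5]{AB18}. To be the vertices of a subdivision of $P$ of a given combinatorial type, with given carriers in $P$, is a semialgebraic condition over $\R$. Having a solution in $M$, it has one in $\R$. The simplicial isomorphism between the two subdivisions preserves each simplex of $P$, and we compose with it.

\begin{fact}[\cite{DK85,BO10}]\label{fact:BO}
Every definable continuous map $|P|_M\to|K|_M$ is definably homotopic to the extension of a real semialgebraic map. Two such extensions are definably homotopic if and only if the real maps are homotopic. The definable homotopy groups of a definable subset of $M^m$ are those of a real semialgebraic set, so they are countable.
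\end{fact}

Manifolds are nonempty, of pure dimension and without boundary. The next fact is a consequence of Shiota's o-minimal Hauptvermutung \cite{Sh14}.

\begin{fact}[{\cite[Section 3]{BB12}}]\label{fact:PL}
If $|K|_M$ is a definable manifold of dimension $d$, then $|K|_\R$ is a closed PL $d$-manifold.
\end{fact}

\section{Homotopy}

It is convenient to treat two settings together.

In the \textbf{definable setting}, $\pr:X\to Y$ is a continuous logical quotient. We write $|P|$ for $|P|_M$, and maps and homotopies into $X$ are definable and continuous.

In the \textbf{topological setting}, $\pr:X\to Y$ is a continuous surjection from a topological space onto a compact Hausdorff space. We write $|P|$ for $|P|_\R$, maps are continuous, and a normal triangulation is just a subdivision, with $\phi$ the identity.

Let $O\subseteq Y$ be open and let $L$ be a subcomplex of $P$. If $L\ne\emptyset$, fix base points $x_0\in\up O$ and $y_0=\pr(x_0)$. We denote by $[P,L;\up O]$ the set of maps $|P|\to\up O$ which send $|L|$ to $x_0$, modulo homotopy relative to $|L|$. With $I=[0,1]$, the pair $(I^k,\partial I^k)$ gives $\pi_k(\up O,x_0)$. In the definable setting this is the group $\pi_k^{\df}$ of \cite{AB18}. When the target is $O$, or another classical space, the same notation refers to continuous maps on $|P|_\R$.

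\begin{defn}
Let $\cU$ be a cover of $O$ and $Q$ a subcomplex of $P$. A map $f:|Q|\to\up O$ is \textbf{$(\cU,P)$-small} if for each $\sigma\in P$ the set $\pr f(\sigma\cap|Q|)$ lies in a member of $\cU$.
\end{defn}

\begin{lem}[{cf.\ \cite[Lemmas 11.4 and 11.6]{AB18}}]\label{lem:small}
For every map $f:|P|\to\up O$ and every cover $\cU$ of $O$, there is a normal triangulation $(P',\phi)$ of $P$ such that $f\phi$ is $(\cU,P')$-small. If $f$ represents a class in $[P,L;\up O]$, then $f\phi$ represents the same class.
\end{lem}

\begin{proof}
In the topological setting, use a Lebesgue number. In the definable setting, split the image of $f$ as in Remark~\ref{rem:finite} and apply Fact~\ref{fact:normal} to the preimages of the pieces. Then $\pr f\phi$ sends each open simplex into a member of $\cU$, and by Fact~\ref{fact:logic}(1) it sends the closed simplex there too. The linear homotopy from $\phi$ to the identity preserves $|L|$, which gives the last assertion.
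\end{proof}

\begin{defn}\label{def:UV}
The map $\pr$ is $UV^n$ if every open neighbourhood $U$ of a point $y\in Y$ contains an open neighbourhood $V$ of $y$ such that, for $0\le k\le n$, each map $\partial\Delta^{k+1}\to\up V$ extends to a map $\Delta^{k+1}\to\up U$. The space $Y$ is \textbf{locally $n$-connected}, or $LC^n$, if its identity map is $UV^n$. We write $UV^\infty$ and $LC^\infty$ when these conditions hold for all $n$.
\end{defn}

The requirement on $V$ says that $\pi_k(\up V,x)\to\pi_k(\up U,x)$ is trivial for all $x\in\up V$ and $k\le n$. In the definable setting, Fact~\ref{fact:logic}(2),(3) show that the definition agrees with the one in the introduction. By saturation, $\pr$ is $UV^n$ whenever each fiber is a directed intersection of fewer than $\kappa$ definably $n$-connected definable sets.

The next lemma is the usual extension over skeleta, as in \cite{Du69} and \cite[Lemma 12.7]{AB18}.

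\begin{lem}\label{lem:extension}
Let $\pr$ be $UV^n$ and let $O$ be paracompact. Every cover $\cU$ of $O$ has a refinement $\cW$ with the following property. If $\dim P\le n+1$ and $Q\supseteq P^{(0)}$ is a subcomplex, then every $(\cW,P)$-small map on $|Q|$ extends to a $(\cU,P)$-small map on $|P|$.
\end{lem}

We then say that $\cW$ is \textbf{$n$-fine} for $\cU$. This property passes to refinements of $\cW$.

\begin{proof}
Put $\cW_{n+1}=\cU$. Given $\cW_{k+1}$, take a star refinement $\cV_k$ of it. Then take a cover $\cW_k$ such that each $W\in\cW_k$ lies in some $V_W\in\cV_k$ for which maps $\partial\Delta^{k+1}\to\up W$ extend to maps $\Delta^{k+1}\to\up{V_W}$. Let $\cW=\cW_0$.

Suppose that $f$ is defined on $|Q\cup P^{(k)}|$ and is $(\cW_k,P)$-small. Extend it over each remaining $(k+1)$-simplex $\tau$ so that $\pr f(\tau)$ lies in a member of $\cV_k$. For $\sigma\in P$, the old values of $\pr f$ on $\sigma$ lie in some $W\in\cW_k$. The image of each newly filled face of $\sigma$ meets $W$, so all the values on $\sigma$ lie in $\St(V_W,\cV_k)$. The extension is therefore $(\cW_{k+1},P)$-small, and we conclude by induction.
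\end{proof}

\section{Cell-like maps}

The facts in this section are not used in Theorems A, B and C. The dimension of a compact Hausdorff space is its covering dimension.

A nonempty compact subset of a euclidean space or of a polyhedron is \textbf{cell-like} if it contracts to a point in each of its neighbourhoods. This does not depend on the embedding, and it implies that each neighbourhood contains a smaller one which contracts in it. A continuous surjection of compact metrizable spaces is cell-like if its fibers are. A continuous surjection from $|K|_\R$ onto a metrizable space is cell-like if and only if it is $UV^\infty$. For all this see \cite{La77}.

\begin{fact}[\cite{Si72,Qu82}]\label{fact:approx}
A cell-like map between closed topological manifolds of the same dimension is a uniform limit of homeomorphisms.
\end{fact}

Dimension $4$ is due to Quinn. In dimension $3$ the result goes back to Armentrout, and the proviso about fake cubes in \cite{Si72} is vacuous by Perelman's proof of the Poincar\'e conjecture \cite{MT07}.

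\begin{fact}[\cite{KW83}]\label{fact:KW}
Cell-like images of closed manifolds of dimension $\le3$ are finite-dimensional.
\end{fact}

The first cell-like maps which raise dimension were found by Dranishnikov \cite{Dr88}. We need the following version.

\begin{fact}[\cite{DW93,Wa81}]\label{fact:DW}
There is a cell-like map $C\to Z$ of compact metrizable spaces with $\dim C\le2$ and $\dim Z=\infty$.
\end{fact}

\begin{fact}[{\cite{Mc64}, \cite[\S18]{Da86}}]\label{fact:Mc}
Let $d\ge5$ and let $F\subseteq\R^d$ be cell-like. Suppose that each neighbourhood $U$ of $F$ contains a neighbourhood $V$ such that every loop in $V\setminus F$ is null-homotopic in $U\setminus F$. Then $F=\bigcap_jB_j$ for closed PL $d$-balls $B_j$ with $B_{j+1}\subseteq\operatorname{int}B_j$.
\end{fact}

The version with topological balls implies this one, since an open subset of $\R^d$ homeomorphic to $\R^d$ is PL homeomorphic to it when $d\ge5$ \cite{St62}.

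\section{Theorem A}

In this section we work in either setting and make no further assumption.

The \textbf{Vietoris complex} $O_\cU$ of a cover $\cU$ of $O$ has the points of $O$ as vertices. Its simplexes are the finite sets contained in a member of $\cU$. We identify it with its real realization, with the weak topology and base point $y_0$. For $a\in O_\cU$, let $\supp a\subseteq O$ be the set of vertices of the carrier of $a$. If $\cW$ refines $\cU$, then $O_\cW\subseteq O_\cU$, and we define
\[
\check\pi_k(O,y_0)=\varprojlim_\cU\pi_k(O_\cU,y_0).
\]
Since $O_\cU$ is homotopy equivalent to the nerve of $\cU$ \cite{Do52}, for paracompact $O$ this is the usual \v{C}ech homotopy group.

A $(\cU,P)$-small map $f:|P|\to\up O$ determines a simplicial map
\[
f^\flat_P:|P|_\R\to O_\cU,\qquad v\mapsto\pr f(v)\quad(v\in P^{(0)}).
\]

\begin{thm}[Theorem A]\label{thm:A}
For every open $O\subseteq Y$, every cover $\cU$ of $O$ and every pair $(P,L)$, there is a unique function
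\[
\theta_\cU:[P,L;\up O]\to[P,L;O_\cU]
\]
such that $\theta_\cU[f]=[f^\flat_{P'}]$ whenever $P'$ subdivides $P$ and $f$ is $(\cU,P')$-small. These functions commute with refinements of covers and with inclusions of open sets, and they are homomorphisms on $\pi_k$ for $k\ge1$. They induce a natural function
\[
\theta:[P,L;\up O]\to\varprojlim_\cU\,[P,L;O_\cU].
\]
\end{thm}

\begin{lem}\label{lem:invariance}
Let $f$ be $(\cU,P)$-small and send $|L|$ to $x_0$. Let $(P',\phi)$ be a normal triangulation of $P$. Then $f\phi$ is $(\cU,P')$-small, and $(f\phi)^\flat_{P'}$ is homotopic to $f^\flat_P$ relative to $|L|_\R$.
\end{lem}

\begin{proof}
For $\sigma\in P$ we have $\pr f\phi(\sigma)=\pr f(\sigma)$, which lies in a member of $\cU$. Both simplicial maps send $\sigma_\R$ into the simplex spanned by a finite subset of $\pr f(\sigma)$. So the linear homotopy between them stays in $O_\cU$. It is constant on $|L|_\R$.
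\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every class has a small representative by Lemma~\ref{lem:small}, and this gives uniqueness.

For existence, let $f_i$ be $(\cU,P_i)$-small, where $P_0,P_1$ subdivide $P$, and let $H$ be a homotopy from $f_0$ to $f_1$ relative to $|L|$. Triangulate $|P|\times I$ by a complex $T$ in which $|L|\times I$ and the two ends are subcomplexes, the end $|P|\times\{i\}$ being a subdivision of $P_i$. Take a normal triangulation $(T',\psi)$ of $T$ such that $H\psi$ is $(\cU,T')$-small. On the $i$-th end it restricts to a normal triangulation $(P_i',\psi_i)$ of $P_i$. Then $(H\psi)^\flat_{T'}$ is a homotopy, relative to $|L|_\R$, between the two maps $(f_i\psi_i)^\flat_{P_i'}$. By Lemma~\ref{lem:invariance}, $(f_0)^\flat_{P_0}$ and $(f_1)^\flat_{P_1}$ have the same class.

If $O\subseteq O'$ and each member of $\cU$ lies in a member of a cover $\cU'$ of $O'$, a map which is small for $\cU$ is small for $\cU'$ and determines the same simplicial map. This proves naturality. Finally, consider the concatenation of two small maps on $I^k$, and triangulate the cube so that each half subdivides the given triangulation. The resulting simplicial map is the concatenation of those of the two halves, so $\theta_\cU$ is a homomorphism.
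\end{proof}

\section{Theorem B}

\begin{defn}\label{def:comparison}
We say that \textbf{comparison holds up to degree $n$} if there are isomorphisms
\[
\pi_k(\up O,x)\cong\pi_k(O,\pr(x))
\]
for all $k\le n$, all open $O\subseteq Y$ and all $x\in\up O$, which commute with inclusions of open sets. For $k=0$ we mean a bijection which takes the component of each point $x'$ to that of $\pr(x')$.
\end{defn}

\begin{thm}[Theorem B]\label{thm:B}
Let $\pr:X\to Y$ be a continuous logical quotient of a definable space, and let $n\ge0$.
\begin{enumerate}
\item The map $\pr$ is $UV^n$ if and only if, whenever $O$ is a paracompact open set and $\dim P\le n$, some $\theta_\cW$ is injective on $[P,L;\up O]$. In that case $\theta$ is bijective for such $O$ and $P$. In particular $\pi_k^{\df}(X)\cong\check\pi_k(Y)$ for $k\le n$.
\item Let $\pr$ be $UV^n$. Then comparison holds up to degree $n$ if and only if $Y$ is $LC^n$. In that case there are natural bijections
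\[
\pr_*:[P,L;\up O]\to[P,L;O]
\]
for all open $O$ and $\dim P\le n$. If $Y$ is $LC^{n+1}$, then $\pr_*$ is also defined, and is surjective, for $\dim P=n+1$.
\item If $Y$ is metrizable and $\pr$ is $UV^n$, then $Y$ is $LC^n$. Hence comparison holds up to degree $n$.
\item If $Y$ is metrizable, $X\subseteq M^m$, and comparison holds up to degree $n$, then $\pr$ is $UV^n$.
\end{enumerate}
Parts (1) and (2) also hold in the topological setting, with $\pr_*[f]=[\pr f]$.
\end{thm}

We begin by lifting maps from a Vietoris complex. Up to Remark~\ref{rem:agree} we work in either setting.

\begin{lem}\label{lem:lift}
Let $\pr$ be $UV^n$, let $\cU$ be a cover of a paracompact open set $O$, and let $\cW$ be a star refinement of a cover $\cW'$ which is $n$-fine for $\cU$. Let $Q$ be a subcomplex of a complex $T$ of dimension $\le n+1$. Let $f:|Q|\to\up O$ be $(\cW,Q)$-small, and let $G:|T|_\R\to O_\cW$ be a continuous extension of $f^\flat_Q$.

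Then $f$ has a $(\cU,T')$-small extension $F$ to $|T|$, for some subdivision $T'$ of $T$, such that the linear homotopy between $F^\flat_{T'}$ and $G$ stays in $O_\cU$.
\end{lem}

\begin{proof}
The open stars of the vertices cover $O_\cW$. So we can choose $T'$ such that for each $\sigma\in T'$ some point $a_\sigma\in O$ belongs to $\supp G(z)$ for all $z\in\sigma_\R$. The set $S_\sigma=\St(\{a_\sigma\},\cW)$ contains all these supports, and it lies in a member of $\cW'$.

Put $F=f$ on $|Q|$. For each vertex $v$ of $T'$ outside $|Q|$, choose $F(v)$ with $\pr F(v)\in\supp G(v)$. We claim that the values of $\pr F$ so far defined on $\sigma\in T'$ lie in $S_\sigma$. This is clear for the vertices outside $|Q|$. Let $\tau$ be a face of $\sigma$ contained in $|Q|$, let $z$ be its barycentre and let $\rho\supseteq\tau$ be the carrier of $z$ in $Q$. Then $a_\sigma\in\supp f^\flat_Q(z)\subseteq\pr f(\rho)$. Since $\pr f(\rho)$ lies in a member of $\cW$, we get $\pr f(\tau)\subseteq S_\sigma$, as claimed.

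Thus $F$ is $(\cW',T')$-small, and it extends to a $(\cU,T')$-small map on $|T|$. For $z\in\sigma_\R$, the supports of $F^\flat_{T'}(z)$ and $G(z)$ both lie in $S_\sigma$, so together they span a simplex of $O_\cU$.
\end{proof}

\begin{prop}\label{prop:pro}
Let $\pr,O,\cU,\cW$ be as in Lemma~\ref{lem:lift}.
\begin{enumerate}
\item If $\dim P\le n$, then $\theta_\cW$ is injective.
\item If $\dim P\le n+1$, the image of $[P,L;O_\cW]$ in $[P,L;O_\cU]$ is contained in the image of $\theta_\cU$.
\item If $\dim P\le n$, then $\theta$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\theta_\cW[f_0]=\theta_\cW[f_1]$, where $f_i$ is $(\cW,P_i)$-small. Triangulate $|P|\times I$ by $T$ as in the proof of Theorem~\ref{thm:A}, and let $Q$ consist of the two ends and $|L|\times I$. Define $f$ on $|Q|$ by $f_0$, $f_1$ and the constant $x_0$. By hypothesis $f^\flat_Q$ extends to a map $|T|_\R\to O_\cW$. Lemma~\ref{lem:lift} then extends $f$ to a homotopy from $f_0$ to $f_1$.

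(2) Apply Lemma~\ref{lem:lift} with $T=P$, $Q=L$ and $f$ constant.

(3) Injectivity follows from (1). Let $(c_\cV)$ be an element of the inverse limit. By (2), applied to each cover $\cV$, we can write $c_\cV=\theta_\cV(b_\cV)$. If $\cV$ refines $\cW$, then $\theta_\cW(b_\cV)=c_\cW=\theta_\cW(b_\cW)$, so $b_\cV=b_\cW$. Hence $\theta(b_\cW)=(c_\cV)$.
\end{proof}

\begin{defn}\label{def:pstar}
Let $Y$ be $LC^n$ and let $\dim P\le n$. Write $\eta_\cU$ and $\eta$ for the functions of Theorem~\ref{thm:A} attached to the identity of $Y$. For paracompact $O$, the function $\eta$ is bijective by Proposition~\ref{prop:pro}, and we put
\[
\pr_*=\eta^{-1}\theta:[P,L;\up O]\to[P,L;O].
\]
Every map or homotopy into $\up O$ has an image whose projection to $O$ is compact. So by Remark~\ref{rem:Fsigma}, for arbitrary $O$ both sets are direct limits over the $\sigma$-compact open subsets of $O$, and we define $\pr_*$ as the limit.
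\end{defn}

\begin{rem}\label{rem:agree}
This definition needs no hypothesis on the fibers. The function $\pr_*$ is natural in $O$, it is a homomorphism on $\pi_k$ for $k\ge1$, and it is induced by $\pr$ on $\pi_0$. In the topological setting $\theta_\cU[f]=\eta_\cU[\pr f]$, so $\pr_*[f]=[\pr f]$.
\end{rem}

We return to the definable setting. For part (3) we must construct continuous maps from real simplexes to $Y$. If $F$ is a definable map on a simplex, the restriction of $\pr F$ to the real points may well be discontinuous. We therefore keep only finitely many of its values at a time.

\begin{prop}\label{prop:LC}
If $Y$ is metrizable and $\pr$ is $UV^n$, then $Y$ is $LC^n$.
\end{prop}

\begin{proof}
Fix a metric on $Y$. Call a map $f$, defined on a subcomplex $Q$ of $P$, \emph{$\eps$-small on $P$} if $\diam\pr f(\sigma\cap|Q|)<\eps$ for all $\sigma\in P$. By Lemma~\ref{lem:extension} and the Lebesgue number lemma in $Y$, for each real $\eps>0$ there is $\delta(\eps)\in(0,\eps]$ with the following property. On a complex of dimension $\le n+1$, every $\delta(\eps)$-small map whose domain contains the vertices has an $\eps$-small extension to the whole complex.

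Fix $\eps>0$ and put $\eps_i=2^{-i}\eps$ and $\delta_i=\delta(\eps_i)/4$. Let $\Delta$ be a simplex with $1\le\dim\Delta\le n+1$, and let $g:\partial\Delta_\R\to Y$ be continuous with image of diameter $<\delta_0$. It suffices to extend $g$ continuously to $\Delta_\R$ with image of diameter $\le8\eps$.

We construct successive subdivisions $P_0,P_1,\dots$ of $\Delta$, with mesh tending to $0$, and functions $a_i$ from $A_i=\partial\Delta_\R\cup P_i^{(0)}$ to $Y$. Each $a_{i+1}$ will extend $a_i$, and for all $\sigma\in P_i$ we shall have
\begin{align}
\diam a_i(\sigma\cap A_i)&<\delta_i,\label{eq:a}\\
\diam a_{i+1}(\sigma\cap A_{i+1})&\le2\eps_i.\label{eq:b}
\end{align}
Let $P_0$ consist of $\Delta$ and its faces, and let $a_0=g$.

Suppose that $P_i,a_i$ satisfy \eqref{eq:a}, and put $\gamma=\min(\delta_i,\delta_{i+1}/5)$. Take a subdivision $P'$ of $P_i$ of mesh $<2^{-i}$, with boundary subcomplex $R$, so fine that $\diam g(\tau_\R)<\delta(\gamma)$ for all $\tau\in R$. Lift to $X$ the values of $g$ at the vertices of $R$, and extend to a map $h:\partial\Delta_M\to X$ which is $\gamma$-small on $R$. For $\tau\in R$, the sets $g(\tau_\R)$ and $\pr h(\tau_M)$ meet, and both have diameter $<\gamma$.

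Define $h$ also at the interior vertices of $P_i$, by lifting $a_i$. For $\sigma\in P_i$, each value of $\pr h$ on $\sigma_M$ is within $\gamma$ of $a_i(\sigma\cap A_i)$. Since $\delta_i+2\gamma<\delta(\eps_i)$, the map $h$ extends to a map $F:\Delta_M\to X$ which is $\eps_i$-small on $P_i$.

By Lemma~\ref{lem:small} there is a normal triangulation $(P_{i+1},\phi)$ of $P'$ such that $F\phi$ is $\gamma$-small on $P_{i+1}$. Let $a_{i+1}$ be $g$ on the boundary and $\pr F\phi$ at the interior vertices of $P_{i+1}$. This extends $a_i$, because $\phi$ fixes the vertices of $P_i$. Since $\phi$ preserves the simplexes of $R$, the points $a_{i+1}(z)$ and $\pr F\phi(z)$ are within $2\gamma$ of each other for all $z\in A_{i+1}$. Hence the values of $a_{i+1}$ on a simplex of $P_{i+1}$ form a set of diameter $<5\gamma\le\delta_{i+1}$. On a simplex of $P_i$, which $\phi$ also preserves, they form a set of diameter $\le\eps_i+4\gamma\le2\eps_i$. This completes the construction.

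Let $a=\bigcup_ia_i$, a function on the dense set $A=\bigcup_iA_i$. Let $v$ be a vertex of $\sigma\in P_i$ and let $z\in\sigma\cap A$. Choose decreasing simplexes of $P_i,P_{i+1},\dots$ which contain $z$, starting with $\sigma$, and apply \eqref{eq:b} to each of them until $z\in A_{j+1}$. This shows that $a(z)$ is within $\sum_{j\ge i}2\eps_j=4\eps_i$ of $a(v)$.

The simplexes of $P_i$ which contain a given point of $\Delta_\R$ form a neighbourhood of it and have a common vertex. So the oscillation of $a$ at that point is at most $8\eps_i$ for every $i$. As $Y$ is complete, $a$ extends continuously to $\Delta_\R$. The case $i=0$ gives the bound on the diameter.
\end{proof}

\begin{prop}\label{prop:converse}
If $Y$ is metrizable, $X\subseteq M^m$, and comparison holds up to degree $n$, then $Y$ is $LC^n$.
\end{prop}

\begin{proof}
Let $U$ be an open neighbourhood of $y$. Take a definable set between $\up y$ and $\up U$, and let $D$ be the union of those of its finitely many definable path components which meet $\up y$. Choose an open $V\ni y$ with $\up V\subseteq D$. By comparison in degree $0$, each point of $V$ is joined to $y$ by a path in $U$. Thus $Y$ is $LC^0$.

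Suppose that the $LC^n$ condition fails for $y$ and $U$. Then for some $k$ with $1\le k\le n$ there are $k$-spheres arbitrarily close to $y$ which are not null-homotopic in $U$. Joining them to $y$ by small paths, we get maps $g_j:(I^k,\partial I^k)\to(U,y)$ which are nontrivial in $\pi_k(U,y)$ and converge uniformly to the constant map.

Since $U$ is $\sigma$-compact, $\up U$ is an increasing union of countably many definable sets. By saturation each definable subset of $\up U$ lies in one of them. So $\pi^{\df}_k(\up U)$ is countable by Fact~\ref{fact:BO}, and hence so is $\pi_k(U,y)$.

For $s\in\{0,1\}^\N$ define $w_s:(I^k,\partial I^k)\to(U,y)$ to be a rescaled copy of $g_j$ on $[2^{-j-1},2^{-j}]\times I^{k-1}$ when $s_j=1$, and to be $y$ elsewhere. Then $s\mapsto w_s$ is a continuous map into the Polish space of all continuous maps $(I^k,\partial I^k)\to(U,y)$. Each homotopy class in this space is analytic, being a continuous image of a Polish space of homotopies. So the relation $[w_s]=[w_{s'}]$ has countably many classes, each with the Baire property.

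One of these classes is comeagre in a basic clopen set. For large $j$, changing the $j$-th coordinate is a homeomorphism of that clopen set. Hence the class contains two sequences which differ only at $j$. This gives an equation $\alpha[g_j]\beta=\alpha\beta$ in $\pi_k(U,y)$, so $[g_j]$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) If $\pr$ is $UV^n$, apply Proposition~\ref{prop:pro}. Conversely, let $U\ni y$ be open and choose a paracompact open $O$ with $y\in O\subseteq U$. Injectivity passes to refinements, so a single $\theta_\cW$ is injective on $[\partial\Delta^{k+1},\emptyset;\up O]$ for all $k\le n$. Let $y\in V\in\cW$. Any map $f:\partial\Delta^{k+1}\to\up V$ is small, and $f^\flat$ takes values in one simplex of $O_\cW$. So $\theta_\cW[f]$ is the image of the class of a constant map, and $f$ is null-homotopic in $\up O$.

(2) If comparison holds up to degree $n$, then by the observation following Definition~\ref{def:UV}
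\begin{equation}\label{eq:iff}
\pr\text{ is }UV^n\iff Y\text{ is }LC^n.
\end{equation}
This gives the ``only if'' part. If $\pr$ is $UV^n$ and $Y$ is $LC^n$, then $\pr_*=\eta^{-1}\theta$ is bijective for paracompact $O$, and hence for all $O$ by passing to direct limits.

Now let $Y$ be $LC^{n+1}$ and let $\dim P=n+1$. We may again assume that $O$ is paracompact. Choose $\cU$ with $\eta_\cU$ injective, and let $b\in[P,L;O]$. The class $\eta_\cU(b)$ comes from $O_\cW$ for every refinement $\cW$ of $\cU$. By Proposition~\ref{prop:pro}(2) it equals $\theta_\cU(a)=\eta_\cU(\pr_*a)$ for some $a$. Thus $b=\pr_*a$.

Part (3) follows from Proposition~\ref{prop:LC} and (2). Part (4) follows from Proposition~\ref{prop:converse} and \eqref{eq:iff}.
\end{proof}

\section{Theorem C}

In this section $Y$ need not be metrizable.

\begin{assumption}\label{ass:C}
$X\subseteq M^m$ is a definable set of dimension $d$, the map $\pr:X\to Y$ is a continuous $UV^\infty$ logical quotient, and $e=\dim Y$ is finite.
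\end{assumption}

\begin{thm}[Theorem C]\label{thm:C}
Under Assumption~\ref{ass:C}, $\dim Y\le\dim X$. If $X$ is a closed and bounded definable manifold, then $\dim Y=\dim X$.
\end{thm}

This contains \cite[Thm.~13.3]{AB18}. There the fibers are open, and each lies in a definable closed ball. So $X$ is Hausdorff and regular, and by saturation it is a finite union of closed balls. It is therefore definably homeomorphic to a closed and bounded set, by \cite[Ch.~10, Thm.~1.8]{vdD98}.

We say that a family has \textbf{order} $\le r$ if no point belongs to more than $r$ of its members.

\begin{lem}\label{lem:cover}
For each cover $\cU$ of $Y$, the set $X$ has a finite cover of order $\le d+1$ by definable open sets, each mapped by $\pr$ into a member of $\cU$.
\end{lem}

\begin{proof}
Let $\cU'$ be a star refinement of $\cU$. By Remark~\ref{rem:finite} and the triangulation theorem, we may assume that $X$ is a union of open simplexes of a $d$-dimensional complex, each mapped into a member of $\cU'$. For an open simplex $\sigma^\circ\subseteq X$, let $D_\sigma$ be the intersection of $X$ with the open star of the barycentre of $\sigma$ in the barycentric subdivision. These sets cover $X$ with order $\le d+1$.

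The set $D_\sigma$ lies in the union of the open simplexes $\tau^\circ\subseteq X$ with $\sigma\subseteq\tau$. For these, $\pr(\sigma^\circ)\subseteq\pr(\tau^\circ)$ by Fact~\ref{fact:logic}(1). So $\pr(D_\sigma)\subseteq\St(\pr(\sigma^\circ),\cU')$, which lies in a member of $\cU$.
\end{proof}

\begin{lem}\label{lem:nerve}
For each cover $\cU$ of $Y$ there are a finite cover $\cV=\{V_j\}$, whose nerve $N$ has vertices $v_j$ and dimension $\le e$, and a definable continuous map $g:|N|_M\to X$, such that for each $\sigma\in N$ the set
\[
\pr g(\sigma_M)\cup\bigcup_{v_j\in\sigma}V_j
\]
lies in a member of $\cU$.
\end{lem}

\begin{proof}
Let $\cU'$ be a star refinement of $\cU$ and let $\cW$ be $e$-fine for $\cU'$. Let $\cV$ be a finite star refinement of $\cW$, of order $\le e+1$, by nonempty sets. Choose $g(v_j)\in\up{V_j}$. This map on the vertices is $(\cW,N)$-small, so it has a $(\cU',N)$-small extension. If $\pr g(\sigma_M)\subseteq U'\in\cU'$, the displayed set lies in $\St(U',\cU')$.
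\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cU_0$ be a cover of $Y$ and $\cU$ a star refinement of it. Lemma~\ref{lem:cover} gives sets $D_l$ with $\pr(D_l)\subseteq U_l\in\cU$, and Lemma~\ref{lem:nerve} gives $\cV,N,g$. Let $c:Y\to|N|_\R$ be defined by a partition of unity subordinate to $\cV$. Take a normal triangulation $(N',\phi)$ of $N$ such that each open set $(g\phi)^{-1}(D_l)$ is a union of open simplexes of $N'$. Whether such a union is open depends only on the face relation. So the sets
\[
A_l=\{z\in|N|_\R:g\phi(z)\in D_l\}
\]
form an open cover of $|N|_\R$ of order $\le d+1$.

Suppose that $z=c(y)\in A_l$, and let $\sigma$ be the carrier of $z$ in $N$. Then $y\in V_j$ for each vertex $v_j$ of $\sigma$, and $\phi(z)\in\sigma_M$. So some member of $\cU$ contains both $y$ and the point $\pr g\phi(z)$ of $U_l$. Hence $c^{-1}(A_l)\subseteq\St(U_l,\cU)$. The sets $c^{-1}(A_l)$ thus form a refinement of $\cU_0$ of order $\le d+1$, and $e\le d$.

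Now let $X$ be a closed and bounded definable manifold. Take $\cV,N,g$ for a cover $\cU$ which is $d$-fine for $\{Y\}$. By Lemma~\ref{lem:small} there is a definable homeomorphism $h:|K|_M\to X$ which is small on $K$ for a star refinement of $\cV$. For each vertex $w$ of $K$ we can then choose $j(w)$ such that $\pr h(\sigma_M)\subseteq V_{j(w)}$ for all $\sigma\ni w$. The assignment $w\mapsto v_{j(w)}$ defines a simplicial map $t:K\to N$. For each $\sigma\in K$, the set $\pr h(\sigma_M)\cup\pr gt(\sigma_M)$ lies in a member of $\cU$.

Triangulate the prisms $\sigma\times I$ compatibly and without new vertices. As $\cU$ is $d$-fine, the maps $h$ and $gt$ on the two ends extend to a definable homotopy. So the identity of $|K|_M$ factors through $|N|_M$ up to definable homotopy. By Fact~\ref{fact:BO} the same is true over $\R$. Since $H_d(|K|_\R;\Z/2)\ne0$ by Fact~\ref{fact:PL}, we get $H_d(|N|_\R;\Z/2)\ne0$, and therefore $e\ge d$.
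\end{proof}

\section{Theorem D}

\begin{assumption}\label{ass:D}
$X\subseteq M^m$ is a closed and bounded definable set, $K$ is a complex, and $h_0:|K|_M\to X$ is a definable homeomorphism.
\end{assumption}

By a \textbf{standard part map} on $X$ we mean a map $\st\circ h^{-1}:X\to|K|_\R$, where $h:|K|_M\to X$ is any definable homeomorphism.

\begin{thm}[Theorem D]\label{thm:D}
Under Assumption~\ref{ass:D}, let $\pr:X\to Y$ be a continuous logical quotient with $Y$ metrizable.
\begin{enumerate}
\item We can write $\pr=qs$, where $s:X\to|K|_\R$ is a continuous $UV^\infty$ logical quotient and a uniform limit of standard part maps, and $q:|K|_\R\to Y$ is a continuous surjection. There are natural bijections
\[
[P,L;\up O]\cong[P,L;q^{-1}(O)]\qquad(O\subseteq Y\text{ open}),
\]
and $\pr$ is $UV^n$ if and only if $q$ is.
\item The metrizable spaces which are continuous $UV^\infty$ logical quotients of $X$ are exactly the cell-like images of $|K|_\R$.
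\item If $\pr$ is $UV^\infty$, then $q$ is a weak homotopy equivalence. If also $\dim Y<\infty$, then $Y$ is an absolute neighbourhood retract and $q$ is a homotopy equivalence.
\item Let $X$ be a definable manifold and $Y$ a topological manifold. Then $\pr$ is $UV^\infty$ if and only if it is a uniform limit of maps $g_is_i$, where each $s_i$ is a standard part map and each $g_i:|K|_\R\to Y$ is a homeomorphism. In particular, in that case $Y$ is homeomorphic to $|K|_\R$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:tower}
Let $K_0=K$ and let $(K_{i+1},\phi_i)$ be a normal triangulation of $K_i$ for each $i$, with the mesh of $K_i$ tending to $0$. Put $h_{i+1}=h_i\phi_i$. Then the maps $\st\circ h_i^{-1}$ converge uniformly to a continuous $UV^\infty$ logical quotient $s:X\to|K|_\R$. If $s(x)=s(x')$, then for each $i$ the carriers of $h_i^{-1}(x)$ and $h_i^{-1}(x')$ in $K_i$ intersect.
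\end{lem}

\begin{proof}
Let $\sigma_i(x)$ be the real realization of the carrier of $h_i^{-1}(x)$ in $K_i$. Since $\phi_i$ preserves the simplexes of $K_i$, we have $\sigma_{i+1}(x)\subseteq\sigma_i(x)$. Let $s(x)$ be the unique point of $\bigcap_i\sigma_i(x)$. The last assertion is then clear. The convergence is uniform because $\sigma_i(x)$ contains both $s(x)$ and $\st(h_i^{-1}(x))$.

For a closed set $C\subseteq|K|_\R$, compactness gives
\[
s^{-1}(C)=\bigcap_i\,\{x\in X:\sigma_i(x)\cap C\ne\emptyset\}.
\]
This is a decreasing intersection of definable sets. When $C=\{z\}$, the $i$-th set is the image under $h_i$ of the open star of $z$ in $|K_i|_M$. So it is nonempty, open and definably contractible. By saturation $s$ is surjective. By Lemma~\ref{lem:recognize} and Fact~\ref{fact:logic}(4) it is a continuous logical quotient, and the description of its fibers shows that it is $UV^\infty$.
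\end{proof}

Taking every $\phi_i$ to be the identity, we see that standard part maps are themselves continuous $UV^\infty$ logical quotients.

\begin{lem}\label{lem:transfer}
Let $s:X\to|K|_\R$ be a continuous $UV^\infty$ logical quotient and let $q:|K|_\R\to Y$ be a continuous surjection onto a metrizable space. Then $qs$ is a continuous logical quotient. There are natural bijections $[P,L;(qs)^{-1}(O)]\cong[P,L;q^{-1}(O)]$, and $qs$ is $UV^n$ if and only if $q$ is.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:recognize}. The bijections are given by Theorem~\ref{thm:B}(2), applied to $s$ and the open sets $q^{-1}(O)$. They identify the homotopy groups at all base points, compatibly with inclusions, so the two $UV^n$ conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Fix a metric on $Y$. Given $K_i$ and $h_i$, subdivide $K_i$ to mesh $<2^{-i}$ and apply Lemma~\ref{lem:small}. We obtain a normal triangulation $(K_{i+1},\phi_i)$ of $K_i$ such that $h_{i+1}=h_i\phi_i$ satisfies
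\[
\diam\pr h_{i+1}(\sigma_M)<2^{-i}\qquad(\sigma\in K_{i+1}).
\]
Let $s$ be given by Lemma~\ref{lem:tower}. If $s(x)=s(x')$, then $\pr(x)$ and $\pr(x')$ are within $2^{1-i}$ of each other for every $i$, so they are equal. Hence $\pr=qs$ for a surjection $q$. If $C\subseteq Y$ is closed, then $s^{-1}(q^{-1}(C))=\up C$ is type-definable, so $q^{-1}(C)$ is closed. Thus $q$ is continuous, and Lemma~\ref{lem:transfer} gives the rest.

(2) One inclusion follows from (1). For the other, apply Lemma~\ref{lem:transfer} to a standard part map and a cell-like map.

(3) By Theorem~\ref{thm:B}(3), $Y$ is $LC^\infty$. Theorem~\ref{thm:B}(2), applied to $q$ in the topological setting, shows that $q$ is a weak equivalence. A finite-dimensional compact metrizable $LC^\infty$ space is an absolute neighbourhood retract, and so has the homotopy type of a CW complex \cite{Hu65}. Whitehead's theorem then applies.

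(4) Let $\pr$ be $UV^\infty$. By Fact~\ref{fact:PL} and Theorem~\ref{thm:C}, $q$ is a cell-like map between closed manifolds of the same dimension. By Fact~\ref{fact:approx} it is a uniform limit of homeomorphisms $g_i$. Since $q$ is uniformly continuous, the maps $g_i\circ\st\circ h_i^{-1}$ converge uniformly to $qs=\pr$.

Conversely, let $U\ni y$ be open. Choose open sets $V\ni y$ and $B$, with $B$ homeomorphic to a euclidean space, such that $\overline V\subseteq B$ and $\overline B\subseteq U$. For large $i$ we have
\[
\up V\subseteq(g_is_i)^{-1}(B)\subseteq\up U.
\]
By Lemma~\ref{lem:transfer}, every definable sphere in the middle set is null-homotopic there. So $\pr$ is $UV^\infty$.
\end{proof}

\begin{cor}\label{cor:low}
Under Assumption~\ref{ass:D}, let $X$ be a definable manifold of dimension $d$. The following are equivalent, and they hold if $d\le3$.
\begin{enumerate}
\item Every continuous $UV^\infty$ logical quotient of $X$, metrizable or not, has dimension $d$.
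\item Every cell-like image of $|K|_\R$ is finite-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:D}(2) shows that (1) implies (2). By Facts~\ref{fact:PL} and~\ref{fact:KW}, (2) holds for $d\le3$.

Assume (2). Let $\pr:X\to Y$ be a quotient as in (1) and let $\cU_0$ be a finite cover of $Y$. Choose finite covers $\cU_{j}$ such that $\cU_{j+1}$ is a star refinement of $\cU_j$ and is $j$-fine for it. By the metrization lemma for uniformities \cite[\S8.1]{En89}, there is a continuous pseudometric on $Y$ for which the $\cU_j$ are a base of uniform covers. Let $r:Y\to Y'$ be the associated metric quotient. Then $r\pr$ is a continuous logical quotient, by Lemma~\ref{lem:recognize}.

It is also $UV^\infty$. Given $n$ and $\eps>0$, choose $j\ge n$ such that the members of $\cU_j$ have diameter $<\eps$, and then $\delta>0$ such that the $\delta$-balls refine $\cU_{j+1}$. A definable sphere of dimension $\le n$ lying over a $\delta$-ball then bounds a definable disc lying over a set of diameter $<\eps$.

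By Theorem~\ref{thm:D}(2) and our assumption, $Y'$ is finite-dimensional, so $\dim Y'=d$ by Theorem~\ref{thm:C}. A sufficiently fine cover of $Y'$ of order $\le d+1$ pulls back to a refinement of $\cU_0$. Hence $\dim Y\le d$, and Theorem~\ref{thm:C} gives equality.
\end{proof}

\section{Counterexamples}

The first example shows that metrizability is needed in Theorem~\ref{thm:B}(3), even under the hypothesis of \cite{AB18} on the fibers.

\begin{prop}\label{prop:lex}
There is a continuous logical quotient $\pr:X\to Y$ of a closed interval $X\subseteq M$ such that each fiber is a countable decreasing intersection of relatively open intervals, and $Y$ is not path connected.
\end{prop}

\begin{proof}
Let $Y$ be the real square $[0,1]^2$ with the topology of the lexicographic order. This order is dense and complete, and $Y$ is compact, first countable and not path connected. Fix a positive infinitesimal $\eps\in M$ and let $X=[0,1+\eps]$. For $y=(r,t)$ put $x_y=r+t\eps$, so that $y\mapsto x_y$ is strictly increasing. Define $\pr(x)=\sup\{y:x_y\le x\}$. Then $\pr(x_y)=y$, and
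\[
\up{[y,y']}=\{x\in X:\ x_u<x\text{ for all }u<y,\ \ x<x_v\text{ for all }v>y'\}.
\]
By first countability this is a countable decreasing intersection of relatively open intervals. Each closed subset of $Y$ is an intersection of at most $2^{\aleph_0}$ finite unions of closed intervals, so its preimage is type-definable. Now apply Lemma~\ref{lem:recognize} and Fact~\ref{fact:logic}(4).
\end{proof}

The second example shows that finite dimension is needed in Theorems~\ref{thm:C} and~\ref{thm:D}(3). It satisfies all the hypotheses of \cite[Thm.~13.3]{AB18} except the one on $X/E$.

\begin{prop}\label{prop:wild}
Let $d\ge5$ and let $X=|K|_M$, where $K$ is the boundary of a $(d+1)$-simplex. There is a continuous logical quotient $\pr:X\to Y$, with $Y$ metrizable, such that:
\begin{enumerate}
\item each fiber is the intersection of the interiors of a decreasing sequence of closed PL $d$-balls;
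\item topological compact domination holds;
\item $Y$ does not have the homotopy type of a CW complex, and $\dim Y=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We use standard dimension theory \cite[Ch.~V and VI]{HW41}. Let $g:C\to Z$ be as in Fact~\ref{fact:DW}. Since $\dim Z>3$, some map $f$ from a closed subset of $Z$ to $S^3$ does not extend to $Z$. By Borsuk's homotopy extension theorem, $f$ is not null-homotopic. Replacing $Z$ by that subset and $C$ by its preimage, we may assume that $f$ is defined on $Z$.

As $\dim C\le2$ and $d\ge5$, a generic continuous map $C\to\R^d$ is an embedding which misses every affine subspace spanned by at most three rational points. Regard $C$ as embedded in this way, inside a large open $d$-simplex which we identify with an open facet of $K$. Let $Y=|K|_\R\cup_gZ$, a compact metrizable space, and let $q:|K|_\R\to Y$ be the quotient map. It is cell-like, and it restricts to a homeomorphism from $|K|_\R\setminus C$ onto the dense open set $Y\setminus Z$. By Lemma~\ref{lem:transfer}, $\pr=q\circ\st$ is a continuous $UV^\infty$ logical quotient.

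(1) Let $F$ be a fiber of $g$, let $U\subseteq\R^d$ be an open neighbourhood of it, and let $V$ be a smaller one which contracts in $U$. A loop in $V\setminus F$ is homotopic there to a polygonal loop with rational vertices. The latter bounds in $U$ a singular PL disc with rational vertices, and this disc misses $C$. By Fact~\ref{fact:Mc}, $F=\bigcap_jB_j$ for PL balls with $B_{j+1}\subseteq\operatorname{int}B_j$. The other fibers of $q$ are points, so they too have this form. Finally $\st^{-1}(F)=\bigcap_j(\operatorname{int}B_j)_M$.

(2) If $D\subseteq X$ is definable with empty interior, then $\st(D)$ has empty interior, by \cite{BO04} (see \cite[Section 7]{AB18}). If $\pr(D)$ had nonempty interior, it would contain a nonempty open subset of $Y\setminus Z$. The preimage of this set under $q$ would be open and contained in $\st(D)$.

(3) Since $\dim C\le2$, the map $fg:C\to S^3$ is null-homotopic. By Borsuk's theorem it extends to a null-homotopic map $|K|_\R\to S^3$. This extension is constant on the fibers of $q$, so it equals $f'q$ for a continuous $f':Y\to S^3$ which extends $f$. Now $f'$ is not null-homotopic while $f'q$ is, so $q$ is not a homotopy equivalence. But $Y$ is $LC^\infty$ and $q$ is a weak equivalence, by Theorem~\ref{thm:B}. Hence $Y$ does not have the homotopy type of a CW complex. As in the proof of Theorem~\ref{thm:D}(3), this forces $\dim Y=\infty$.
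\end{proof}

The last example shows that compact domination does not follow from the hypotheses of Theorems~\ref{thm:C} and~\ref{thm:D}(4).

\begin{prop}
Let $K$ be the boundary of a tetrahedron. There is a continuous $UV^\infty$ logical quotient $\pr:|K|_M\to|K|_\R$ which maps a definable curve onto $|K|_\R$.
\end{prop}

\begin{proof}
Let $K_i$ be the $i$-th barycentric subdivision of $K$, and let $J$ be a real polygonal arc which meets each open triangle of $K$. Let $q_0$ be the identity. Suppose that $q_i$ is a homeomorphism of $|K|_\R$ such that $q_i(J)$ meets each open triangle of $K_i$. These intersections are infinite. So there is a homeomorphism $\psi_i$, preserving each simplex of $K_i$, such that $q_{i+1}=\psi_iq_i$ has the same property for $K_{i+1}$.

The $q_i$ converge uniformly to a map $q$, and $q(J)$ meets each closed triangle of each $K_i$. Hence $q(J)=|K|_\R$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:D}(4), $\pr=q\circ\st$ is a continuous $UV^\infty$ logical quotient, and $\pr(J_M)=|K|_\R$.
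\end{proof}

\begin{thebibliography}{BOPP05}

\bibitem[AB18]{AB18} A. Achille and A. Berarducci, \emph{A Vietoris--Smale mapping theorem for the homotopy of hyperdefinable sets}, Selecta Math. (N.S.) 24 (2018). Numbering refers to the version of June 2017, arXiv:1706.02094.

\bibitem[AP69]{AP69} S. Armentrout and T. M. Price, \emph{Decompositions into compact sets with $UV$ properties}, Trans. Amer. Math. Soc. 141 (1969), 433--442.

\bibitem[Ba10]{Ba10} E. Baro, \emph{Normal triangulations in o-minimal structures}, J. Symbolic Logic 75 (2010), 275--288.

\bibitem[BB12]{BB12} E. Baro and A. Berarducci, \emph{Topology of definable abelian groups in o-minimal structures}, Bull. Lond. Math. Soc. 44 (2012), 473--479.

\bibitem[BO10]{BO10} E. Baro and M. Otero, \emph{On o-minimal homotopy groups}, Q. J. Math. 61 (2010), 275--289.

\bibitem[Be07]{Be07} A. Berarducci, \emph{O-minimal spectra, infinitesimal subgroups and cohomology}, J. Symbolic Logic 72 (2007), 1177--1193.

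\bibitem[Be09]{Be09} A. Berarducci, \emph{Cohomology of groups in o-minimal structures: acyclicity of the infinitesimal subgroup}, J. Symbolic Logic 74 (2009), 891--900.

\bibitem[BM11]{BM11} A. Berarducci and M. Mamino, \emph{On the homotopy type of definable groups in an o-minimal structure}, J. Lond. Math. Soc. 83 (2011), 563--586.

\bibitem[BO04]{BO04} A. Berarducci and M. Otero, \emph{An additive measure in o-minimal expansions of fields}, Q. J. Math. 55 (2004), 411--419.

\bibitem[BOPP05]{BOPP05} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem[Da86]{Da86} R. J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[DK85]{DK85} H. Delfs and M. Knebusch, \emph{Locally semialgebraic spaces}, Lecture Notes in Math. 1173, Springer, 1985.

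\bibitem[Do52]{Do52} C. H. Dowker, \emph{Homology groups of relations}, Ann. of Math. 56 (1952), 84--95.

\bibitem[Dr88]{Dr88} A. N. Dranishnikov, \emph{On a problem of P. S. Aleksandrov}, Mat. Sb. 135 (1988), 551--557.

\bibitem[vdD98]{vdD98} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Du69]{Du69} J. Dugundji, \emph{Modified Vietoris theorems for homotopy}, Fund. Math. 66 (1969/70), 223--235.

\bibitem[DW93]{DW93} J. Dydak and J. J. Walsh, \emph{Infinite-dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology 32 (1993), 93--104.

\bibitem[En89]{En89} R. Engelking, \emph{General topology}, Heldermann, 1989.

\bibitem[Hu65]{Hu65} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem[HW41]{HW41} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

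\bibitem[KW83]{KW83} G. Kozlowski and J. J. Walsh, \emph{Cell-like mappings on $3$-manifolds}, Topology 22 (1983), 147--151.

\bibitem[La77]{La77} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.

\bibitem[Mc64]{Mc64} D. R. McMillan, Jr., \emph{A criterion for cellularity in a manifold}, Ann. of Math. 79 (1964), 327--337.

\bibitem[MT07]{MT07} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Amer. Math. Soc., 2007.

\bibitem[Pa98]{Pa98} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem[Pi04]{Pi04} A. Pillay, \emph{Type-definability, compact Lie groups, and o-minimality}, J. Math. Log. 4 (2004), 147--162.

\bibitem[Qu82]{Qu82} F. Quinn, \emph{Ends of maps. III: Dimensions $4$ and $5$}, J. Differential Geom. 17 (1982), 503--521.

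\bibitem[Sh14]{Sh14} M. Shiota, \emph{O-minimal Hauptvermutung for polyhedra I}, Invent. Math. 196 (2014), 163--232.

\bibitem[Si72]{Si72} L. C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.

\bibitem[Sm57]{Sm57} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem[St62]{St62} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

\bibitem[Wa81]{Wa81} J. J. Walsh, \emph{Dimension, cohomological dimension, and cell-like mappings}, in: Shape theory and geometric topology, Lecture Notes in Math. 870, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
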